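# Matrix Painlevé-II equation: connection formulas for an order parameter of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The connection problem is solved for the real $m\times n$ matrix Painlevé-II equation with symmetry-breaking terms on both sides. The case $m=1$ is the system of $n$ coupled equations recently solved by Sinitsyn. The formulas contain the connection matrix of a linear Coulomb problem, which reduces to Gamma functions for $m=1$ and for $m=n=2$. The derivation includes error estimates and identifies exactly the solutions to which the formulas apply.

## I. Introduction

Connection formulas give the outcome of a passage through a critical point without integration of the equations of motion. Its and Kapaev found them for $u''=xu-2u^3$ [1]. Sinitsyn extended them to two coupled equations [2], and then to any number [3]. In these systems the order parameter is a vector, and only one of its components condenses.

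This article treats a real $m\times n$ matrix order parameter, $m\le n$:

$$U''=xU-2UU^TU-DU-UE. \tag{1}$$

Here $D$ and $E$ are diagonal, with entries $\delta_1<\dots<\delta_m$ and $\varepsilon_1<\dots<\varepsilon_n$. Resonances are excluded by assuming that, for $a=1,\dots,m$,

$$\text{the }\nu_a\equiv\varepsilon_a-\delta_a\text{ are distinct, and no three points }(\delta_a,\varepsilon_a)\text{ are collinear.} \tag{2}$$

For $m=1$ this condition is empty, and Eq. (1) is the system of Ref. [3].

The integrability of such equations is known. Their autonomous version appears in Ref. [4], and they arise as reductions of the matrix nonlinear Schrödinger equation [5]. For the related noncommutative Painlevé-II equation [6], asymptotic results concern the solutions with Airy decay at $+\infty$ [7]. They cover permutation-type data [8], and $2\times2$ Hermitian data in a double scaling regime [9]. To my knowledge, the connection problem for the generic real solution of Eq. (1), which grows at $+\infty$, has not been solved for any $m>1$.

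The independent crossing approximation of Ref. [3] is not sufficient here. As $x\to-\infty$, the level crossings of the Lax operator are $|x|^{-1/2}$ apart, while each has width $|x|^{-1/4}$. This overlap is harmless for $m=1$, because the Demkov–Osherov model factorizes exactly. For $m>1$, two bands cross and a different factorization is needed.

Section II states the result, and Sections III and IV give consequences and closed-form cases. Sections V–VIII contain the proof, with the estimates placed in appendices.

## II. Main result: asymptotic solutions

Indices $a,b$ run up to $m$, and $j,k$ up to $n$. A bar denotes complex conjugation, $A^d$ is the diagonal part of $A$, and $\Delta_a(M)$ is the leading $a\times a$ minor of $M$. The same minor with row $a$ replaced by row $j$ is $\Delta_a^j(M)$.

### A. Parametrization as $x\to\pm\infty$

Appendix A shows that the real solutions correspond homeomorphically to complex $m\times n$ matrices $\alpha$. With $A=\alpha\alpha^\dagger$, as $x\to-\infty$,

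$$\frac{i|x|^{1/4}U-|x|^{-1/4}U'}{\sqrt2}=e^{i\chi}\,|x|^{iA/2}\alpha\,e^{i\chi'}+O(|x|^{-1/3}), \tag{3}$$

$$\chi=\tfrac13|x|^{3/2}+D|x|^{1/2}+\tfrac12A^d\ln|x|,\qquad \chi'=\tfrac13|x|^{3/2}+E|x|^{1/2}+\tfrac12(\alpha^\dagger\alpha)^d\ln|x|. \tag{4}$$

For $x\to+\infty$, let $r=\sqrt{x/2}$ and $\hat\sigma={\rm diag}(\sigma_1,\dots,\sigma_m,1,\dots,1)$, where $\sigma_a=\pm1$. Near $U=(r\mathbb 1,0)\hat\sigma$, introduce polar coordinates with a symmetric $m\times m$ matrix $R$:

$$U=(R,0)\,\mathcal V_s\mathcal V_g\hat\sigma,\qquad U'=\Pi\,\mathcal V_s\mathcal V_g\hat\sigma,\qquad \mathcal V_{s,g}=\exp\sum k_{aj}\big(|a\rangle\langle j|-|j\rangle\langle a|\big). \tag{5}$$

The sum runs over the *soft* pairs for $\mathcal V_s$ and over the *Goldstone* pairs for $\mathcal V_g$. These pairs and their constants are:

| | soft, $a<j\le m$ | Goldstone, $a\le m<j$ |
|---|---|---|
| $x_j$ | $\sqrt x$ | $x$ |
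| $d_{aj}$ | $\delta_j-\delta_a$ | $r^2$ |
| $\kappa_{aj}$ | $\sqrt{2(\delta_j-\delta_a)(\varepsilon_j-\varepsilon_a)}$ | $\sqrt{\varepsilon_j-\varepsilon_a}$ |
| $c_{aj}$ | $0$ | $\frac23\kappa_{aj}^3+(\delta_a+\varepsilon_a)\kappa_{aj}$ |

Put $w_{aj}=\sqrt{(\varepsilon_j-\varepsilon_a)/d_{aj}}$ and $\varpi_{aj}=d_{aj}w_{aj}$. Split $\Pi=(\Pi_1,\Pi_\perp)$ after $m$ columns, and let $\Pi_s=(\Pi_1+\Pi_1^T)/2$, $J_1=\Pi_1-\Pi_1^T$ and $J=(J_1,\Pi_\perp)$.

A solution is called *regular* if, for some $\hat\sigma$, as $x\to+\infty$,

$$z_H\equiv\sqrt{2r}\,(R-r)+\frac{i\Pi_s}{\sqrt{2r}}=e^{-i\theta}x^{iB/2}\rho\,e^{-i\theta}+o(1), \tag{6}$$

$$z_{aj}\equiv\sqrt{\frac r{2\varpi_{aj}}}\,(\varpi_{aj}k_{aj}+iJ_{aj})=\sqrt{I_{aj}}\;e^{-i(\kappa_{aj}x_j-I_{aj}\ln x_j+\phi_{aj})}+o(1). \tag{7}$$

The Higgs amplitude $\rho$ is a complex symmetric $m\times m$ matrix, $B=\rho\rho^\dagger$, and $N_a=B_{aa}$. The matrix $\theta$ is diagonal, with

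$$\theta_a=\tfrac43r^3-(\delta_a+\varepsilon_a)r-\tfrac12N_a\ln x .$$

The final data are the $m$ signs and the $mn$ complex numbers $\mathbf d=(\rho,\sqrt{I_{aj}}e^{-i\phi_{aj}})$.

### B. Connection formulas

Let $\Lambda$ be real and diagonal with distinct entries, and let $A$ be any Hermitian matrix. The Coulomb problem

$$i\,d\Psi/ds=(\Lambda+A/s)\Psi \tag{8}$$

has the solution $\Psi=\big(\sum_{k\ge0}\Psi_ks^k\big)s^{-iA}$. The series is entire, with $\Psi_0=1$ and $ik\Psi_k+[\Psi_k,A]=\Lambda\Psi_{k-1}$. Define a unitary matrix and a scalar function by

$$\mathcal M_\Lambda(A)=\lim_{s\to+\infty}s^{iA^d}e^{i\Lambda s}\Psi(s),\qquad f(\eta)=\frac{\sqrt{2\pi}\,e^{-i\pi/4-\pi\eta/2}}{\Gamma(1-i\eta)}. \tag{9}$$

Then $\eta|f(\eta)|^2=1-e^{-2\pi\eta}$, and $\arg f(\eta)=\pi/4+\arg\Gamma(i\eta)$ for $\eta>0$.

The initial data enter through

$$X=\mathcal M_{2D}(A)\;8^{-iA}e^{\pi A}f(A)\,\alpha\;\mathcal M_{2E}(\alpha^T\bar\alpha)^T,\qquad A=\alpha\alpha^\dagger. \tag{10}$$

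Let $P$ and $Q$ be the lower triangular matrices with positive diagonals that satisfy $P(1+XX^\dagger)P^\dagger=1$ and $Q(1+X^\dagger X)Q^\dagger=1$. Set

$$C=P(1+XX^T)P^T,\qquad Z=2Q\,({\rm Im}\,X)^TP^T. \tag{11}$$

Finally, let $\mathcal R_{aj}$ be the rotation in the plane $(a,j)$ given by

$$\mathcal R_{aj}=\frac1{\sqrt{1+|\zeta_{aj}|^2}}\begin{pmatrix}1&-\bar\zeta_{aj}\\ \zeta_{aj}&1\end{pmatrix},\qquad\text{and let}\quad \ell(w,w')=\ln\left|\frac{w-w'}{w+w'}\right|. \tag{12}$$

**Theorem.** *Assume (2). The map $\alpha\mapsto X$ is a homeomorphism of $\mathbb C^{m\times n}$. A solution is regular if and only if $\Delta_a({\rm Im}\,X)\ne0$ for all $a$, so the regular solutions form an open dense set. Their final data are found as follows.*

*(i) The signs satisfy*

$$\sigma_1\cdots\sigma_a={\rm sign}\,\Delta_a({\rm Im}\,X). \tag{13}$$

*(ii) Start from $M=\hat\sigma Z$. Take the pairs with $w_{aj}<1$ at large $x$, in order of increasing $w_{aj}$. For each pair, set*

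$$\zeta_{aj}=\Delta_a^j(M)/\Delta_a(M)\quad\text{and replace }M\text{ by }\mathcal R_{aj}^\dagger M. \tag{14}$$

*Then take the remaining pairs in order of decreasing $w_{aj}$. For each pair, set*

$$\zeta_{aj}=-\Delta_a^j(M^\dagger)/\Delta_a(M^\dagger)\quad\text{and replace }M\text{ by }M\mathcal R_{aj}^\dagger. \tag{15}$$

*Ties may be broken arbitrarily. The result is a factorization $\hat\sigma Z=\mathcal R_>\binom T0\mathcal R_<$, where $\mathcal R_>$ and $\mathcal R_<$ collect the rotations of Eqs. (14) and (15), and $T$ is $m\times m$.*

*(iii) The actions and phases are*

$$I_{aj}=\frac1{2\pi}\ln(1+|\zeta_{aj}|^2),\qquad N_a=-\frac1\pi\ln T_{aa}, \tag{16}$$

$$\phi_{aj}=\frac\pi4+\arg\Gamma(iI_{aj})-I_{aj}\ln(4\kappa_{aj})-c_{aj}+\Xi_{aj}-\arg\zeta_{aj}. \tag{17}$$

*(iv) With $\nu={\rm diag}(\nu_a)$ and $B=\rho\rho^\dagger$, the matrix $\rho$ is the unique symmetric solution of*

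$$\mathcal M_\nu(B)\;32^{-iB/2}f(B)\,\rho\;\mathcal M_\nu(B)^T=-e^{-i\gamma}\,\bar{\mathcal R}_<\,C\,\mathcal R_<^\dagger\,e^{-i\gamma}. \tag{18}$$

*Here $\Xi_{aj}$ and the diagonal matrix $\gamma$ are the limits as $x\to+\infty$ of*

$$\begin{aligned}\Xi_{aj}&=(N_a-N_j)\,\ell(w_{aj},1)+\sum_{k\ne a,j}\big[I_{ak}\ell(w_{aj},w_{ak})-I_{jk}\ell(w_{aj},w_{jk})\big],\\ \gamma_a&=-\tfrac12N_a\ln2+\sum_{k\ne a}I_{ak}\,\ell(1,w_{ak}).\end{aligned} \tag{19}$$

The conventions are $I_{kj}=-I_{jk}$, $w_{kj}=w_{jk}$, and $N_j=I_{jk}=0$ for $j,k>m$. The limits are elementary. If both arguments of $\ell$ belong to Goldstone pairs, $\ell(w,w')=\ell(\kappa,\kappa')$. If exactly one does, $\ell\to0$.

## III. Physics of the model

**Beating before the transition.** Let $\alpha=\sum_ls_lu_lv_l^T$ be a singular value decomposition. By Eq. (3), the action of the oscillator $U_{aj}$ is asymptotically $\big|\sum_ls_l|x|^{is_l^2/2}(u_l)_a(v_l)_j\big|^2$. For $m>1$ it generally oscillates in $\ln|x|$ and has no limit. The row sums and column sums of the actions do converge.

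**Sum rules.** Section VI gives $P_{aa}=e^{-\pi A_{aa}}$ and $Q_{jj}=e^{-\pi(\alpha^\dagger\alpha)_{jj}}$. Together with Eq. (31), this yields, for each $a$,

$$\sum_{b\le a}N_b+\sum_{b\le a<j}I_{bj}=\sum_{b\le a}\big[(\alpha\alpha^\dagger)_{bb}+(\alpha^\dagger\alpha)_{bb}\big]-\frac1\pi\ln\big|\Delta_a(2\,{\rm Im}X)\big|. \tag{20}$$

For $m=1$ this is the formula of Ref. [3] for the net adiabatic invariant.

**Decay of the vacuum.** By Section VII D, the singular values of $Z$ are $e^{-\pi\lambda_a}$, where $\lambda_a$ are the eigenvalues of $B$. Let the entries of $\alpha$ be independent complex Gaussians with mean square $\mathcal I\to0$. Then $P$, $Q$ and the matrices $\mathcal M$ in Eq. (10) tend to 1, so $Z/\sqrt{4\pi\mathcal I}$ tends to a real standard Gaussian matrix. Hence the numbers $e^{-2\pi\lambda_a}/(4\pi\mathcal I)$ converge in law to the eigenvalues of a real Wishart matrix, independently of $D$ and $E$.

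## IV. Connection formulas for $m=1$ and $m=n=2$

Suppose $A=\lambda_0+\lambda vv^\dagger$, with real $\lambda_0,\lambda$ and a unit vector $v$. This is Ostrovsky's solvable case [10]. With $\eta_k=\lambda|v_k|^2=A_{kk}-\lambda_0$, Appendix C gives

$$\big(\mathcal M_\Lambda(A)v\big)_j=v_j\,\frac{f(\eta_j)}{f(\lambda)}\prod_{k\ne j}|\Lambda_j-\Lambda_k|^{i\eta_k}\prod_{\Lambda_k>\Lambda_j}e^{-\pi\eta_k}. \tag{21}$$

**The vector case.** Let $m=1$, $\delta_1=\varepsilon_1=0$, $\alpha_{1j}=\sqrt{\eta_j}e^{i\varphi_j}$, and $p_j=1-q_j=e^{-2\pi\eta_j}$. Equations (10) and (21) give

$$X_j=\sqrt{\frac{q_j}{p_1\cdots p_j}}\,e^{i\Phi_j},\qquad \Phi_j=\frac\pi4+\arg\Gamma(i\eta_j)+\varphi_j-3\eta_j\ln2+\sum_{k\ne j}\eta_k\ln\frac{|\varepsilon_j-\varepsilon_k|}4 .$$

Here $P^2=p_1\cdots p_n$, $Q_{jj}=\sqrt{p_j}$, and $Q_{jk}=-\sqrt{p_j}\,p_1\cdots p_{j-1}\bar X_jX_k$ for $k<j$. With $C_j=p_1\cdots p_j\big(1+\sum_{k\le j}X_k^2\big)$, it follows that

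$$C=C_n,\qquad Z_j=-i\sqrt{q_jp_j\cdots p_n}\,\big(e^{i\Phi_j}-C_{j-1}e^{-i\Phi_j}\big),\qquad \zeta_{1j}=Z_j\Big(\sum_{k<j}|Z_k|^2\Big)^{-1/2}.$$

Thus $C$ and $Z_j$ are the transition amplitudes of Ref. [3]. With $\rho=\sqrt{2I_1}e^{-i\phi_1}$, Eqs. (13)–(18) become all five of its connection formulas, including the phases.

**The $2\times2$ case.** Equation (21) applies to both eigenvectors of any $2\times2$ Hermitian matrix. For $\alpha=\sum_ls_lu_lv_l^T$, therefore,

$$X=\sum_{l=1,2}s_l\,8^{-is_l^2}e^{\pi s_l^2}f(s_l^2)\,\hat u_l\hat v_l^T,\qquad \hat u_l=\frac1{f(\lambda)}\begin{pmatrix}(u_l)_1f(\eta_1)\,e^{-\pi\eta_2}\,\omega^{i\eta_2}\\ (u_l)_2f(\eta_2)\,\omega^{i\eta_1}\end{pmatrix}.$$

Here $\lambda=s_l^2-s_{3-l}^2$, $\eta_k=\lambda|(u_l)_k|^2$ and $\omega=2(\delta_2-\delta_1)$. The vector $\hat v_l$ is built from $v_l$ in the same way, with $\omega=2(\varepsilon_2-\varepsilon_1)$. There is one soft mode, for which

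$$\zeta_{12}=\begin{cases}\sigma_1\sigma_2Z_{21}/Z_{11},&\varepsilon_2-\varepsilon_1<\delta_2-\delta_1,\\ -\bar Z_{12}/Z_{11},&\varepsilon_2-\varepsilon_1>\delta_2-\delta_1.\end{cases}$$

The Higgs actions follow from $|Z_{11}|=e^{-\pi(N_1+I_{12})}$ and $|\det Z|=e^{-\pi(N_1+N_2)}$.

To solve Eq. (18), write $\rho=\sum_l\sqrt{\lambda_l}\,o_lo_l^T$ with orthonormal $o_l$. The left side becomes $\sum_l\sqrt{\lambda_l}\,32^{-i\lambda_l/2}f(\lambda_l)\,\hat o_l\hat o_l^T$, where $\hat o_l=\mathcal M_\nu(B)o_l$. The Takagi decomposition of the right side thus gives $\lambda_l$ and $\hat o_l$. The numbers $\eta_k=N_k-\lambda_{3-l}$ are then known, and Eq. (21) gives $o_l$ by division.

## V. WKB approach to the connection formulas

### A. Lax pair

The pair of Ref. [3] extends to matrices (compare Ref. [5]):

$$H=\begin{pmatrix}4t^2+x-2UU^T-2D&-4tU-2iU'\\-4tU^T+2iU'^T&-4t^2-x+2U^TU+2E\end{pmatrix},\qquad H_1=\begin{pmatrix}t&-U\\-U^T&-t\end{pmatrix}. \tag{22}$$

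The diagonal blocks of $\partial_xH-\partial_tH_1-i[H,H_1]$ vanish identically, and the off-diagonal blocks vanish by Eq. (1).

Let $\mathcal U(t,t')$ be the evolution operator of $H$ at fixed $x$. Put $\Sigma={\rm diag}(\mathbb 1_m,-\mathbb 1_n)$ and $\Theta=(\frac43t^3+xt)\Sigma+2t\,{\rm diag}(-D,E)$. The symmetry $\overline{H(t)}=\Sigma H(-t)\Sigma$ implies $\mathcal U(-t',-t)=\Sigma\,\mathcal U(t,t')^T\Sigma$. Hence the scattering matrix is

$$S=\lim_{t\to\infty}e^{i\Theta(t)}\mathcal U(t,-t)e^{i\Theta(t)}=\mathcal W\,\Sigma\mathcal W^T\Sigma,\qquad \mathcal W=\lim_{t\to\infty}e^{i\Theta(t)}\mathcal U(t,0). \tag{23}$$

Appendix B shows that these limits exist and that $S$ does not depend on $x$.

### B. Strategy

As in Refs. [1–3], $S$ is computed at both ends of the $x$ axis. Only its blocks $S_{11}$ and $S_{21}$ are needed. The time axis is cut into zones by means of a large parameter $L$. Every error below is either $O(1/L)$, or a negative power of $|x|$ times a fixed power of $L$. Taking $L$ to be a small power of $|x|$ makes the total error a negative power of $|x|$. The sign $\simeq$ means equality with this accuracy.

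Two local results are proved in Appendix D. The first uses the matrix

$$\mathcal T_\Lambda(A)=\mathcal M_\Lambda(A)e^{-\pi A}\mathcal M_{-\Lambda}(A)^\dagger .$$

By Appendix C, its entry $(j,k)$ vanishes if $\Lambda_j>\Lambda_k$, and its diagonal is $e^{-\pi A^d}$.

**Lemma 1 (crossing of two bands).** *Let $g$ be bounded and $\beta\to\infty$. On $|s|\le L$, consider*

$$H=\begin{pmatrix}p+\Lambda&\sqrt{2\beta}\,g\\ \sqrt{2\beta}\,g^\dagger&-p+\Lambda'\end{pmatrix},\qquad p=\beta s+{\rm const}\cdot s^2 .$$

*Use the basis $e^{-i\int_0^s(p+\Lambda)}|s|^{-i(gg^\dagger)^d}$ in the first block and $e^{i\int_0^s(p-\Lambda')}|s|^{i(g^\dagger g)^d}$ in the second. Up to $O(1/L)+O(\beta^{-1/4}\ln L)$, the evolution matrix is $G\big((2\beta)^{-igg^\dagger}g\big)$, where $G$ is unitary and*

$$G_{11}(g)=\mathcal T_\Lambda(gg^\dagger),\quad G_{22}(g)=\overline{\mathcal T_{-\Lambda'}(g^T\bar g)},\quad G_{12}(g)=\mathcal M_\Lambda(gg^\dagger)f(gg^\dagger)\,g\,\mathcal M_{\Lambda'}(g^T\bar g)^T. \tag{24}$$

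*For real diagonal $\chi,\chi'$, conjugating $G(g)$ by ${\rm diag}(e^{i\chi},e^{-i\chi'})$ gives $G(e^{i\chi}ge^{i\chi'})$.*

**Lemma 2 (separated crossings).** *Let $H=\epsilon^{-2}H_0+\epsilon^{-1}V+W$ on a finite interval, with $H_0$ diagonal, $V^d=0$, and all three matrices bounded in $C^2$. Let the levels of $H_0$ cross transversally at interior points, never three together. Let $\varphi_j$ be principal-value primitives of*

$$H_{jj}+\sum_{k\ne j}\frac{|V_{jk}|^2}{(H_0)_{jj}-(H_0)_{kk}} .$$

*Up to $O(\epsilon^{1/4})$, the amplitudes in the basis $e^{-i\varphi_j}$ change only at the crossings. Suppose that level $j$ overtakes level $a$ at $s=0$, with relative slope $2\beta$ and coupling $\epsilon^{-1}V_{ja}=\sqrt{2\beta}\,z$. Then the amplitudes are multiplied by $\mathcal R_{aj}$, with*

$$\zeta_{aj}=e^{i\chi_0}(2\beta)^{-i|z|^2}e^{\pi|z|^2}f(|z|^2)\,z,\qquad \chi_0=\lim_{s\to0}\big(\varphi_j-\varphi_a-2|z|^2\ln|s|\big). \tag{25}$$

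Equation (25) is invariant under rescaling of time.

## VI. WKB analysis as $x\to-\infty$

For $t>0$ the bands cross at $t_*=\sqrt{|x|}/2$. On $|t-t_*|\le L$, the Hamiltonian has the form of Lemma 1 up to $O(L|x|^{-1/4})$, with

$$\beta=4\sqrt{|x|},\qquad \Lambda=-2D,\qquad\Lambda'=2E,\qquad g=-\frac{|x|^{1/4}U+i|x|^{-1/4}U'}{\sqrt2}.$$

This $g$ is $i$ times the left side of Eq. (3).

Outside this zone, eliminate the off-diagonal blocks to second order, as in Appendix B. The generator is $K=O(|x|^{-1/4}/|t-t_*|)$, so the error is $O(|x|^{-1/4}\ln|x|)$. The two blocks become

$$4t^2+x-2D+\frac{gg^\dagger}{t-t_*}-\frac{\overline{gg^\dagger}}{t+t_*},\qquad -4t^2-x+2E-\frac{g^\dagger g}{t-t_*}+\frac{\overline{g^\dagger g}}{t+t_*}. \tag{26}$$

Their off-diagonal entries can be dropped at the cost $O(1/L)$. The adiabatic phases are therefore

$$\Theta(t)+{\rm diag}\big((gg^\dagger)^d,-(g^\dagger g)^d\big)\,\ell(t,t_*).$$

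They vanish at $t=0$ and approach $\Theta$ at infinity. Near $t_*$ they differ from the phases of Lemma 1 by the constant ${\rm diag}(-\chi,\chi')$. By Eq. (3),

$$\mathcal W\simeq G\Big(e^{-i\chi}\big(8\sqrt{|x|}\big)^{-igg^\dagger}g\,e^{-i\chi'}\Big)\simeq G\big(i\,8^{-iA}\alpha\big).$$

By Eq. (24), both diagonal blocks of the last matrix are lower triangular. Their diagonals are $e^{-\pi A^d}$ and $e^{-\pi(\alpha^\dagger\alpha)^d}$, and $G_{11}^{-1}G_{12}=iX$. Unitarity then forces

$$G=\begin{pmatrix}P&0\\0&Q\end{pmatrix}\begin{pmatrix}1&iX\\iX^\dagger&1\end{pmatrix}.$$

Substitute this into Eq. (23) and let $x\to-\infty$. For every solution, exactly,

$$S_{11}=C,\qquad S_{21}=Z. \tag{27}$$

## VII. WKB analysis as $x\to+\infty$

### A. Radial basis

Without the $o(1)$ terms, Eqs. (5)–(7) are a change of variables. For large $x$, they map any fixed ball of data $\mathbf d$ homeomorphically onto a region of phase space. In this section $\mathbf d$ is any point of such a ball, and nothing is assumed about its dependence on $x$. The matrix $\hat\sigma$ only multiplies $S_{21}$ from the left, and is restored at the end.

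Put

$$\Omega=\sqrt{t^2+r^2},\qquad w=\frac{\Omega-t}r,\qquad dt=-\frac{r(1+w^2)}{2w^2}\,dw .$$

As $t$ increases, $w$ decreases from $\infty$ to $0$. There are $m$ *rising* levels near $4t\Omega$, $m$ *falling* levels near $-4t\Omega$, and $n-m$ *spectator* levels near $-4t^2-x$. The falling levels lie in the first block of $H$ at $t=-\infty$ and in the second at $t=+\infty$.

Let $\tilde E=\mathcal V_s\mathcal V_gE\,\mathcal V_g^T\mathcal V_s^T$, with blocks labeled $1$ and $\perp$. Appendix E shows that, for $t\ge L$, the falling and spectator levels evolve with the Hamiltonian

$$\begin{aligned}h_{11}&=-4t\Omega+\frac{2(\tilde E_{11}-w^2D-iwJ_1)}{1+w^2}-\frac r{t\Omega}\,{\rm Re}(z_Hz_H^\dagger)+i\mathsf b,\\ h_{1\perp}&=\frac{2(\tilde E_{1\perp}-iw\Pi_\perp)}{\sqrt{1+w^2}},\qquad h_{\perp\perp}=-4t^2-x+2\tilde E_{\perp\perp}.\end{aligned} \tag{28}$$

Here $\mathsf b=O(1/|t|)$ is real and antisymmetric, and $d\mathsf b/dt=O(1/t^2)$. For $t\le-L$, the falling levels evolve with $h_{11}$ alone.

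### B. Adiabatic phases

The unperturbed energies are

$$e_a=-4t\Omega+\frac{2(\varepsilon_a-w^2\delta_a)}{1+w^2},\qquad e_j=-4t^2-x+2\varepsilon_j\quad(j>m).$$

Each pair $a<j$ crosses once, at $w\simeq w_{aj}$. The soft pairs cross at $|t|\sim\sqrt x$ and the Goldstone pairs at $t\sim x$. By condition (2), no crossing is triple and none lies at $t=0$. On the time scale of a given pair, to leading order,

$$e_a-e_j=\frac{2d_{aj}(w^2-w_{aj}^2)}{1+w^2},\qquad h_{ja}=\frac{2[(\varepsilon_j-\varepsilon_a)k_{aj}+iwJ_{aj}]}{1+w^2}.$$

The pair also contributes $(\varepsilon_j-\varepsilon_a)k_{aj}^2$ to $\tilde E_{aa}$, and the opposite amount to $\tilde E_{jj}$. Its total second-order contribution to the phase of level $a$ is

$$\left[\frac{2(\varepsilon_j-\varepsilon_a)k_{aj}^2}{1+w^2}+\frac{|h_{ja}|^2}{e_a-e_j}\right]dt=-\frac{r(\varpi_{aj}^2k_{aj}^2+J_{aj}^2)}{d_{aj}(w^2-w_{aj}^2)}\,dw=-I_{aj}\,d\ell(w,w_{aj}).$$

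Level $j$ receives the opposite contribution. The Higgs term gives $-N_ar\,dt/(t\Omega)=-N_a\,d\ell(w,1)$. The phases are thus

$$\begin{aligned}\varphi_a&=-\tfrac43\Omega^3+r\varepsilon_a/w+r\delta_aw-\mathcal L_a,\qquad \varphi_j=-\tfrac43t^3-xt+2\varepsilon_jt-\mathcal L_j\quad(j>m),\\ \mathcal L_j&=N_j\,\ell(w,1)+\sum_{k\ne j}I_{jk}\,\ell(w,w_{jk}).\end{aligned} \tag{29}$$

They approach the corresponding entries of $\Theta$ as $t\to\pm\infty$, with no added constants. Appendix E verifies that they remain valid between the time scales. By the reflection symmetry, the rising levels have the phases $-\varphi_a(-t)$.

### C. Pairwise crossings

At $w=w_{aj}$ the relative slope is $2\beta=8d_{aj}w^3/[r(1+w^2)^2]$, and $h_{ja}/\sqrt{2\beta}\simeq z_{aj}$. The difference $\varphi_j-\varphi_a$ has three parts.

- The part without logarithms equals $\kappa_{aj}x_j-c_{aj}$. For a soft pair this is immediate. For a Goldstone pair this part is $r^2\kappa+r^2(\varepsilon_j-\varepsilon_a)/\kappa+\kappa^3/3-(\varepsilon_j+\delta_a)\kappa$, evaluated at $\kappa=rw=\kappa_{aj}$.
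- The pair's own logarithm is $2I_{aj}\ell(w,w_{aj})\to2I_{aj}\ln(|s|/2\Omega)$, where $s$ is the time from the crossing.
- The other logarithms add up to $\Xi_{aj}$.

Since $2\beta(2\Omega)^2=8r\varpi_{aj}=4\kappa_{aj}x_j$, Eqs. (7) and (25) give

$$\zeta_{aj}\simeq e^{i(\Xi_{aj}-c_{aj})}(4\kappa_{aj})^{-iI_{aj}}e^{\pi I_{aj}}f(I_{aj})\sqrt{I_{aj}}\,e^{-i\phi_{aj}} .$$

All dependence on $x$ has canceled. The modulus and argument give the formulas for $I_{aj}$ and $\phi_{aj}$ in Eqs. (16) and (17).

The time-ordered products of these rotations for $t>0$ and $t<0$ are $\mathcal R_>$ and $\mathcal R_<$. By the reflection symmetry, the rising amplitudes are multiplied by $\mathcal R_<^T$ during $t>0$.

### D. Central crossing

On $|t|\le L$, the rising and falling bands satisfy Lemma 1 with $\beta=4r$, $\Lambda=\Lambda'=\nu$ and $g\simeq-z_H$ (Appendix E). There Eq. (29) reads

$$\varphi_a\simeq-2rt^2+\nu_at-N_a\ln|t|-(\theta_a+\gamma_a).$$

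Since $2\beta=\sqrt{32x}$, Eq. (6) shows that the crossing matrix in the basis (29) is

$$G\big(-e^{i\gamma}\,32^{-iB/2}\rho\,e^{i\gamma}\big).$$

Denote its blocks $G_{12}$ and $G_{22}$ by $Y$ and $T$. By Eq. (24), $-e^{-i\gamma}Ye^{-i\gamma}$ is the left side of Eq. (18). Also, $T_{ab}=0$ for $\nu_a<\nu_b$, $T_{aa}=e^{-\pi N_a}$, and the singular values of $T$ are the eigenvalues of $e^{-\pi B}$. Multiplying the three stages gives, uniformly on the ball,

$$(S_{11},S_{21})\simeq\mathcal F_\sigma(\mathbf d)\equiv\Big(\mathcal R_<^TY\mathcal R_<,\ \ \hat\sigma\,\mathcal R_>\tbinom T0\mathcal R_<\Big). \tag{30}$$

## VIII. Connection formulas from comparison of the two limits

### A. Recovery of the final data

Appendix F shows that Eqs. (14) and (15) recover the rotations from $M=\mathcal R_>\binom T0\mathcal R_<$, and that

$$\Delta_a(M)=\exp\Big[-\pi\Big(\sum_{b\le a}N_b+\sum_{b\le a<j}I_{bj}\Big)\Big]>0. \tag{31}$$

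Appendix C shows that Eq. (18) has at most one solution. Hence the continuous map $\mathcal F_\sigma$ is injective, and steps (ii)–(iv) invert it. Since $P$ and $Q$ are triangular, $\Delta_a(Z)$ is a positive multiple of $\Delta_a({\rm Im}X)$. Therefore $\mathcal F_\sigma(\mathbf d)=(C,Z)$ also implies Eq. (13).

### B. Convergence

Use the norm $|\mathbf d|^2=\sum_aN_a+\sum_{a<j}I_{aj}$ and fix $\varrho>0$. On the ball $|\mathbf d|\le\varrho+2$, the map $\mathcal F_\sigma$ has a uniformly continuous inverse. Along a solution, $S$ is constant. By Eq. (30), any two values $\mathbf d(x)$ and $\mathbf d(x')$ in this ball, with $x,x'\ge x_0$, differ by a bound that tends to zero as $x_0\to\infty$. Choose $x_0(\varrho)$ so that this bound is less than 1. Continuity in $x$ then gives:

> $(\ast)$ If $|\mathbf d(x_1)|\le\varrho+1$ for some $x_1\ge x_0$, then $\mathbf d(x)$ is defined and varies by less than 1 on all of $[x_0,\infty)$. It converges to a limit $\mathbf d$ with $\mathcal F_\sigma(\mathbf d)=(C,Z)$.

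The quantities $I_{aj}$, $N_a$ and the eigenvalues of $B$ are locally Lipschitz functions of $M$, so they converge at a power rate. Their limits may therefore be substituted in the terms proportional to $\ln x$. This proves Eqs. (6) and (7), so the solution is regular.

Conversely, a regular solution has bounded $\mathbf d(x)$, so $(\ast)$ applies. Its data in Eqs. (6) and (7) are unique, because an almost periodic function of $\ln x$ that tends to zero vanishes identically.

### C. Range of validity

Let $\mathcal A_\sigma$ be the set of regular solutions with signs $\sigma$. Let $\mathcal B_\sigma$ be the set of solutions whose minors $\Delta_a({\rm Im}X)$ are nonzero and satisfy Eq. (13). It has been shown that $\mathcal A_\sigma\subset\mathcal B_\sigma$. By $(\ast)$, $\mathcal A_\sigma$ is open and nonempty.

It is also closed in $\mathcal B_\sigma$. Let solutions in $\mathcal A_\sigma$ converge to one in $\mathcal B_\sigma$. Equation (31) gives $|\mathbf d|^2\le-\pi^{-1}\sum_a\ln|\Delta_a(Z)|$, so their final data are bounded by some $\varrho$. By $(\ast)$, all of them satisfy $|\mathbf d(x_0)|\le\varrho+1$ at the same $x_0$. The limiting solution does too, and hence belongs to $\mathcal A_\sigma$.

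By Appendices A and C, $X$ is a global coordinate on the space of solutions. The Gauss decomposition of ${\rm Im}X$ then shows that $\mathcal B_\sigma$ is connected. Thus $\mathcal A_\sigma=\mathcal B_\sigma$, which completes the proof. ∎

## IX. Conclusion

The connection formulas of Ref. [3] are the one-row case of formulas that hold for matrices of any size. With several rows, the initial actions beat in $\ln|x|$, soft modes of frequency $\sim x^{-1/2}$ appear, and the final vacuum is selected by the signs of $m$ determinants.

For general $m$ and $n$, the result contains the linear special function $\mathcal M$, for which no reduction to Gamma functions is claimed. For $m\ge3$, Eq. (18) fixes $\rho$ uniquely but implicitly. The diagonal and spectrum of $\rho\rho^\dagger$, and all the other final data, are explicit in $X$. Xu's formulas for widely separated parameters [11] should give further closed-form limits. Solutions with a vanishing minor and parameters violating condition (2), including $D=E$, are not treated here.

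## Appendix A. Asymptotic solution as $x\to-\infty$

Let $y=-x$, let a dot denote $d/dy$, and put $\omega_{aj}^2=y+\delta_a+\varepsilon_j$. The energy

$$\mathcal E=\tfrac12|\dot U|^2+\tfrac12\sum\omega_{aj}^2U_{aj}^2+\tfrac12{\rm tr}(UU^T)^2$$

obeys $\dot{\mathcal E}=|U|^2/2$, so all solutions are global. For large $y$, the quantity $\mathcal J=y^{-1/2}\mathcal E+\frac14y^{-3/2}{\rm tr}(U^T\dot U)$ is comparable to $y^{-1/2}\mathcal E$, and

$$\dot{\mathcal J}=-y^{-3/2}\Big[\tfrac12\sum(\delta_a+\varepsilon_j)U_{aj}^2+\tfrac34{\rm tr}(UU^T)^2\Big]-\tfrac38y^{-5/2}{\rm tr}(U^T\dot U)\le{\rm const}\cdot y^{-2}\mathcal J .$$

Hence the amplitudes

$$v_{aj}=e^{-\frac23i\omega_{aj}^3}\,\big(\omega_{aj}^{-1/2}\dot U_{aj}+i\omega_{aj}^{1/2}U_{aj}\big)/\sqrt2$$

are bounded, locally uniformly in the initial conditions.

Up to $O(y^{-3/2})$, the equation for $v_{aj}$ consists of $O(1/y)$ terms with phases of order $y^{3/2}$, and of

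$$\frac i{2y}\sum_{b,k}\Big[v_{ak}\bar v_{bk}v_{bj}+e^{2i(\delta_b-\delta_a)\sqrt y}\,\bar v_{ak}v_{bk}v_{bj}+e^{2i(\varepsilon_k-\varepsilon_j)\sqrt y}\,v_{ak}v_{bk}\bar v_{bj}\Big].$$

Integration by parts removes every oscillating term, through a change of $v$ by $O(y^{-1/2})$. What remains is

$$\dot v=\frac i{2y}\big[vv^\dagger v+(vv^\dagger)^dv+v(v^\dagger v)^d\big]+O(y^{-3/2}),$$

with the same bound on the $v$-derivative of the remainder. Without the remainder, the solution is

$$v=y^{iA^d/2}\,y^{iA/2}\alpha\;y^{i(\alpha^\dagger\alpha)^d/2}.$$

Now use $\alpha$ as the variable. On bounded sets, its velocity and Lipschitz constant are $O(y^{-3/2}\ln^3y)$, which is integrable. So $\alpha$ has a limit that depends continuously on the solution. Contraction from $y=\infty$ shows that each limit is attained exactly once. This proves Eq. (3). The correspondence is a homeomorphism by invariance of domain.

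## Appendix B. Elimination of couplings

The evolution operators of two Hermitian Hamiltonians differ by at most the integral of the norm of their difference. Let $H=H_0+V+W$, with $H_0$ diagonal and $V$ connecting only distinct levels. Put $K_{jk}=V_{jk}/[(H_0)_{jj}-(H_0)_{kk}]$, so that $[K,H_0]=-V$. The unitary transformation $e^K$ shows that $V$ may be replaced by $\frac12[K,V]$ at the cost

$$O\Big(\sup\|K\|+\int\big(\|dK/dt\|+\|K\|\,\|W\|+\|K\|^2\|V\|\big)dt\Big).$$

Dropping $V$ altogether costs an additional $O(\int\|K\|\,\|V\|\,dt)$.

Apply this to the off-diagonal blocks of Eq. (22) at large $|t|$. The first transformation leaves off-diagonal blocks of order $1/t$, and a second removes them. The result is $d\Theta/dt+O(t^{-2})$, plus an imaginary antisymmetric term of order $1/t$. A third transformation removes that term.

Thus the limits (23) exist, with an error $O(1/t)$ whose constant is polynomial in $|x|$, $|U|$ and $|U'|$. It therefore suffices everywhere to consider $|t|\le t_0$, where $t_0$ is a high power of $|x|$.

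By the same estimate, evolution with $H_1(\pm t,x)$ over a fixed interval $\Delta x$ is $e^{\mp it\Sigma\Delta x}+O(1/t)$. Zero curvature then shows that $S$ does not depend on $x$.

## Appendix C. The Coulomb matrix

The definition (9) gives $\overline{\mathcal M_\Lambda(A)}=\mathcal M_{-\Lambda}(-\bar A)$. It also shows that $\mathcal M$ is covariant under conjugation of $A$ by diagonal unitaries, and unchanged by scalar shifts of $A$.

Let $\Psi_\pm$ be the solutions of Eq. (8) that behave as $(1+O(1/s))e^{-i\Lambda s}(\pm s)^{-iA^d}$ for $s\to\pm\infty$. By the classical theory of irregular singular points [12], these asymptotics hold in closed subsectors of $|\arg(\pm s)|<\pi$, and $\Psi_\pm$ depend analytically on $A$.

**Triangularity.** Continuing the series solution around $s=0$ gives $\Psi_-=\Psi_+\mathcal T_\Lambda$ in the upper half-plane and $\Psi_-=\Psi_+(\mathcal T_\Lambda^\dagger)^{-1}$ in the lower one. Letting $s\to i\infty$ yields the zeros and the diagonal stated in Section V. This is the no-go rule of multistate Landau–Zener theory [13].

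**Uniqueness.** The matrix $\mathcal M_\Lambda e^{-2\pi A}\mathcal M_\Lambda^\dagger=\mathcal T_\Lambda\mathcal T_\Lambda^\dagger$ determines $A$. This is part of a theorem of Boalch [14], and the proof is short. The product fixes the triangular matrix $\mathcal T_\Lambda$, and hence $A^d$. For two matrices with the same $\mathcal T_\Lambda$, the ratios $\Psi_\pm\tilde\Psi_\pm^{-1}$ join into one analytic function on $\mathbb C\setminus\{0\}$. It is bounded near $0$ and tends to 1 at infinity, so it equals 1.

Now Eq. (10) gives

$$(1+XX^\dagger)^{-1}=\mathcal M_{2D}(A)\,e^{-2\pi A}\,\mathcal M_{2D}(A)^\dagger,$$

and a similar identity relates $1+X^T\bar X$ to $\alpha^T\bar\alpha$. So $X$ determines both Coulomb matrices, and then $\alpha$. The singular values of $X$ are $(e^{2\pi s_l^2}-1)^{1/2}$, so the map $\alpha\mapsto X$ is also proper. A proper continuous injection of $\mathbb C^{m\times n}$ into itself is a homeomorphism.

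Likewise, if $Y_0$ is the left side of Eq. (18), then $1-Y_0Y_0^\dagger=\mathcal M_\nu e^{-2\pi B}\mathcal M_\nu^\dagger$. This determines $B$, and then $\rho$.

**Rank one.** For $A=\lambda vv^\dagger$, integration by parts shows that Eq. (8) is solved by

$$\psi_j(s)=v_j\int e^{-i\omega s}\,\frac{\prod_k(\omega-\Lambda_k)^{i\eta_k}}{\omega-\Lambda_j}\,d\omega .$$

The contour passes above all $\Lambda_k$, and its ends are bent downward. Hankel's formula gives $\int e^{-i\omega s}\omega^{i\eta-1}d\omega=c_0f(\eta)s^{-i\eta}$, with $c_0$ independent of $\eta$. As $s\to0$, large $\omega$ dominates and $\psi\sim c_0f(\lambda)s^{-i\lambda}v$. As $s\to\infty$, the point $\Lambda_j$ dominates and

$$\psi_j\sim c_0v_jf(\eta_j)\,s^{-i\eta_j}e^{-i\Lambda_js}\prod_{k\ne j}(\Lambda_j-\Lambda_k+i0)^{i\eta_k}.$$

Comparing the two limits gives Eq. (21).

## Appendix D. Proofs of the crossing lemmas

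Both proofs use the Landau–Zener solution for $\begin{pmatrix}\tau/2&g\\ \bar g&-\tau/2\end{pmatrix}$, quoted for example in Ref. [3]. The basis $e^{\mp i\tau^2/4}|\tau|^{\mp i|g|^2}$ is accurate to $O(1/\tau)$. In this basis, the scattering matrix has diagonal entries $e^{-\pi|g|^2}$ and off-diagonal entries $S_{12}=-\bar S_{21}=f(|g|^2)g$.

**Lemma 1.** On $|s|\le\beta^{-1/4}$, drop $\Lambda$, $\Lambda'$ and the quadratic part of $p$, at the cost $O(\beta^{-1/4})$. The singular value decomposition of $g$, known here as the Morris–Shore transformation [15], leaves independent two-level problems in $\tau=\sqrt{2\beta}\,s$. Use the basis $e^{-i\beta s^2/2}|s|^{-igg^\dagger}$, $e^{i\beta s^2/2}|s|^{ig^\dagger g}$. In it, the scattering matrix has diagonal blocks $e^{-\pi gg^\dagger}$ and $e^{-\pi g^\dagger g}$, and upper right block $(2\beta)^{-igg^\dagger}f(gg^\dagger)g$.

On $\beta^{-1/4}\le|s|\le L$, eliminate the coupling with $H_0=p\Sigma$. Here $K=O(\beta^{-1/2}/|s|)$, and the cost is $O(\beta^{-1/4}\ln L)$. The blocks become $p+\Lambda+gg^\dagger/s$ and $-p+\Lambda'-g^\dagger g/s$, which are Coulomb problems.

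Up to $O(1/L)$, these outer regions multiply the inner matrix by ${\rm diag}\big(\mathcal M_\Lambda(gg^\dagger),\mathcal M_{\Lambda'}(-g^\dagger g)\big)$ on the left. On the right they contribute the adjoint of the same expression, with $\Lambda,\Lambda'$ replaced by $-\Lambda,-\Lambda'$. The conjugation rule of Appendix C gives Eq. (24).

**Lemma 2.** Surround each crossing by a window $|s|\le\epsilon^{3/4}$. Inside it, linearize the level difference of each crossing pair, freeze its coupling, and drop $W$ and the other couplings. These steps cost $O(\epsilon^{1/4})$, $O(\epsilon^{1/2})$ and $O(\epsilon^{3/4})$, respectively. The window ends at $|\tau|\sim\epsilon^{-1/4}$, so the Landau–Zener matrix gives Eq. (25) up to $O(\epsilon^{1/4})$.

Outside the windows, eliminate $\epsilon^{-1}V$ to second order, with $K=O(\epsilon/|s|)$ and cost $O(\epsilon^{1/4})$. The remaining off-diagonal terms are $O(1/|s|)$. They are dropped with $K=O(\epsilon^2/s^2)$ and cost $O(\epsilon^{1/2})$. All constants are polynomial in the length of the interval, the $C^2$ norms, and the inverse gaps and slopes.

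## Appendix E. Estimates as $x\to+\infty$

Let $\xi=x-2R^2$. Bounded $\mathbf d$ means that

$$\xi,\ \Pi_s=O(x^{1/4}),\qquad R-r,\ J_1,\ \mathcal V_s-1=O(x^{-1/4}),\qquad \mathcal V_g-1=O(x^{-1/2}),\qquad\Pi_\perp=O(1).$$

Terms of order $x^{-1/4}/|t|$ are negligible on $L\le|t|\le t_0$.

### 1. Separation of the bands

Conjugate $H$ by ${\rm diag}(1,\mathcal V_s\mathcal V_g)\simeq1$. Define a matrix angle by $2\vartheta={\rm arccot}(tR^{-1})\in(0,\pi)$, so that $\vartheta=\arctan w+O(x^{-1/4}/\Omega)$. Pass to the block vectors

$$|+\rangle=(\cos\vartheta,-\sin\vartheta,0)^T,\qquad|-\rangle=(\sin\vartheta,\cos\vartheta,0)^T.$$

Put $\hat\Omega=(\Omega^2-\xi/2)^{1/2}$. Up to $O(x^{-1/4}/\Omega)$, one finds $H_{-\perp}=h_{1\perp}$ and

$$H_{--}=-4t\hat\Omega-\frac{t\xi}{\hat\Omega}+\frac{2(\tilde E_{11}-w^2D-iwJ_1)}{1+w^2}-2i\big(\sin\vartheta\,\Pi_s\cos\vartheta-\cos\vartheta\,\Pi_s\sin\vartheta\big).$$

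The first two terms equal $-4t\Omega-t\xi^2/(8\Omega^3)+O(x^{3/4}/\Omega^4)$. The last is imaginary, antisymmetric and $O(1/\Omega)$. The couplings to the rising band, including the term from $d\vartheta/dt$, are

$$H_{+-}=(r/\Omega)\,\xi-2i\Pi_s+O(1),\qquad H_{+\perp}=O(1).$$

For $t\ge L$, eliminate these two couplings with $H_0={\rm diag}(4t\Omega,-4t\Omega,-4t^2-x)$. For $t\le-L$, eliminate $H_{+-}$ and $H_{-\perp}$ instead. In both cases $K=O(x^{1/4}/|t\Omega|)$ and $W=O(1)$, so the cost is $O(x^{-1/4}\ln x)$.

The only non-negligible second-order term for the falling and spectator levels is $-H_{-+}H_{+-}/(8t\Omega)$. Its imaginary part is $O(1/|t|)$ and goes into $\mathsf b$. Its real part combines with $-t\xi^2/(8\Omega^3)$ to give $-(\xi^2+4\Pi_s^2)/(8t\Omega)$. Since $\xi-2i\Pi_s=-\sqrt{8r}\,z_H+O(x^{-1/2})$, this proves Eq. (28).

On $|t|\le L$, the spectators are separated by a gap of order $x$ and can be dropped. Up to $O(x^{-1/4})$ times a power of $L$, one has $H_{\pm\pm}=\pm4rt+\nu$ and $H_{+-}(t)=H_{+-}(0)$. This is the setting of Section VII D.

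### 2. The time zones

The half-line $t\ge L$ is divided into five zones.

1. **$L\le t\le\sqrt x/L$.** Here and in zone 2, $h_{1\perp}=O(1)$ acts across a gap of order at least $x/L^2$ and is dropped. In zone 1, the off-diagonal part of $h_{11}$ is $O(x^{-1/4}+1/t)$. The gaps are of order one because the $\nu_a$ are distinct. Dropping this part and the $O(x^{-1/2})$ correction to $\tilde E^d$ costs $O\big(\int(x^{-1/2}+t^{-2})dt\big)=O(1/L)$. The diagonal Higgs term is kept.

2. **$\sqrt x/L\le t\le L\sqrt x$.** After subtraction of the scalar $-4t\Omega$, Lemma 2 applies in the time $t/\sqrt x$, with $\epsilon=x^{-1/4}$.

3. **$L\sqrt x\le t\le x/L$.** Undo the rotation $\mathcal V_s$, at the cost $O(x^{-1/4})$. Then $h={\rm diag}(e_j)+V_1+V_2+O(1/x+w^2/\sqrt x)$. The term $V_1=O(w)$ couples falling levels to spectators, across gaps of order $xw^2$. The term $V_2=O(x^{-1/4}w)$ couples different falling levels, across gaps of order one. Dropping $V_1$, then $V_2$, then the remainder costs $O\big(\int(1/x+w^2/\sqrt x)dt\big)=O(1/L)$.

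4. **$x/L\le t\le Lx$.** In the same frame, after subtraction of the scalar $-4t^2-x$, Lemma 2 applies in the time $t/x$, with $\epsilon=x^{-1/2}$. The term $V_2$ and the undone rotation change the matrix $V$ of the lemma only by $O(x^{-1/4})$.

5. **$Lx\le t\le t_0$.** Undo $\mathcal V_g$ as well. Then $h={\rm diag}(e_j)+V+O(w^2)$, where $V=O(w)$ has zero diagonal and the gaps are of order one. Dropping both corrections costs $O(\int w^2dt)=O(1/L)$.

In each zone, the terms of $\mathcal L_j$ not produced there vary by $O(1/L)$ at most. The single expression (29) is therefore valid throughout.

For $t<0$, zones 1 and 2 are unchanged. For $t\le-L\sqrt x$, the estimate of $V_2$ in zone 3 applies with $w$ replaced by $1/w$. No rotation is needed there, because $D$ is already diagonal.

## Appendix F. Recovery of the rotations

The argument is a variant of Lu's coordinates on Schubert cells [16]. Call an $n\times n$ matrix *adapted* at time $t$ if its entry $(j,k)$ vanishes whenever $e_j(t)<e_k(t)$.

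For an invertible adapted matrix, a step of Gauss elimination with pivot $l$ changes the entry $(j,k)$ of the remaining block only if $e_j>e_l>e_k$. Hence the Gauss factors are adapted and the pivots are the diagonal entries. Entries between neighboring levels are not changed.

Extend $T$ and $\mathcal R_<$ by the identity, and build $\mathcal R_>T\mathcal R_<$ factor by factor in time order. The claim is that every partial product equals $\mathsf L\mathsf U$, where $\mathsf L$ is adapted and unit lower triangular, and $\mathsf U$ is upper triangular with positive diagonal. This holds initially, with $\mathsf L=\mathsf U=1$.

At $t=0$, the matrix $T$ is adapted. Gauss decomposition of $T\mathsf L$ preserves the claim and multiplies pivot $a$ by $e^{-\pi N_a}$.

Just before a crossing of $a<j$, the two levels are neighbors and $e_j<e_a$. So $\mathsf L_{ja}=\mathsf L_{aj}=0$. Consequently, $\mathsf L'=\mathcal R_{aj}\mathsf L\mathcal R_{aj}^{-1}$ has unit diagonal, equals the identity in the plane $(a,j)$, and is adapted after the crossing. In that plane,

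$$\mathcal R_{aj}=\begin{pmatrix}1&0\\ \zeta_{aj}&1\end{pmatrix}\begin{pmatrix}e^{-\pi I_{aj}}&-\bar\zeta_{aj}e^{-\pi I_{aj}}\\0&e^{\pi I_{aj}}\end{pmatrix}.$$

The second factor is absorbed into $\mathsf U$. The product of $\mathsf L'$ and the first factor is adapted, has unit diagonal, and has $(j,a)$ entry $\zeta_{aj}$. Its Gauss decomposition preserves the claim, and the new lower factor has $\mathsf L_{ja}=\zeta_{aj}$.

For any matrix $M$ with Gauss factor $\mathsf L$, one has $\mathsf L_{ja}=\Delta_a^j(M)/\Delta_a(M)$. This involves only the first $m$ columns, so Eq. (14) identifies the most recent rotation. The same argument applied to $\mathcal R_<^\dagger T^\dagger$, with the directions of time and energy reversed, gives Eq. (15). Multiplying the pivots gives Eq. (31).
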